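# Barrier-free and moving solitons in discrete nonlinear Schrödinger equations of arbitrarily high order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamiltonian discrete nonlinear Schrödinger lattices of every polynomial order are constructed in which an exact dn, cn or sech wave can be displaced without changing either its energy or its power. A residue criterion for this property is derived. It shows that the solitons of the high order lattices of Khare *et al.*, previously reported to be barrier-free, lack the property beyond quintic order. Broad solitons of the new lattices are proved to be nonlinearly stable, and the meromorphic nonlinearities that allow a continuous family of stationary solitons are classified. Radiationless moving solitons are found in closed form at quintic order and are proved to exist at every order near the Ablowitz-Ladik limit.

## I. Introduction

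Discrete nonlinear Schrödinger (DNLS) equations describe light in waveguide arrays and condensates in optical lattices [1]. Their solitons are usually pinned by the Peierls-Nabarro (PN) barrier. The integrable Ablowitz-Ladik (AL) lattice [2] is an exception, and one would like to know how much of its behavior survives when nonlinearities beyond the cubic one are included.

Exact stationary solitons with an arbitrary center were found for a quintic lattice [3] and for the saturable lattice [4]. Khare, Rasmussen, Salerno, Samuelsen and Saxena [5] obtained such solutions for Hamiltonian lattices of arbitrarily high order. They reported a vanishing PN barrier and saw nearly radiationless motion in simulations, but found no exact moving solution.

Other constructions give translationally invariant solitons at all frequencies, but do not start from a Hamiltonian [6,7]. Explicit moving solitons are known for cubic lattices with more general couplings [7,8] and for nonlinearities fitted to a prescribed profile [9]. Moving solitons of the saturable lattice were studied numerically and asymptotically [10,11]. Their persistence in cubic lattices was treated by a Melnikov method whose spectral hypotheses were checked numerically [12].

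We improve on Ref. [5] in three ways. First, we determine all lattices of its general form that have a continuous family of stationary solitons. Second, we show that its zero-barrier claim fails in general, and construct lattices of every order for which the claim holds and broad solitons are stable. Third, we obtain exact moving solitons. No step relies on numerical computation.

Section II sets up the model and Sec. III classifies the stationary families. Section IV treats the barrier and stability, Sec. V treats moving solitons, and Sec. VI lists what remains open.

## II. The model

We consider

$$i\dot\psi_n+F(|\psi_n|^2)(\psi_{n+1}+\psi_{n-1})-G(|\psi_n|^2)\psi_n=0. \tag{1}$$

The functions $F$ and $G$ are meromorphic in the plane and are real and finite on $[0,\infty)$. There $F>0$, and $F(0)=1$. If the standard Poisson bracket is weighted by $F(|\psi_n|^2)$, Eq. (1) has the Hamiltonian

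$$H=\sum_n\Big[-2\,\mathrm{Re}\,\psi_n^*\psi_{n+1}+\int_0^{|\psi_n|^2}\frac{G(x)}{F(x)}\,dx\Big]. \tag{2}$$

With $J_n=2\,\mathrm{Im}\,\psi_n^*\psi_{n+1}$ we have $d|\psi_n|^2/dt=F(|\psi_n|^2)(J_{n-1}-J_n)$. The conserved power is therefore

$$P=\sum_n\int_0^{|\psi_n|^2}\frac{dx}{F(x)}, \tag{3}$$

as found for power-law $F$ in Ref. [13]. The sum $\sum_n\ln F$, used as the power in Ref. [5], is not conserved when $\deg F\ge2$.

### A. High order nonlinearities

The central family is

$$i\dot\psi_n+g(|\psi_n|^2)\big[(1+|\psi_n|^2)(\psi_{n+1}+\psi_{n-1})-\gamma\psi_n\big]=0,\qquad g(0)=1, \tag{4}$$

for which $F=(1+x)g$. All its members have the same Hamiltonian, and $g$ enters only the bracket. A polynomial $g$ of degree $p$ gives a nonlinearity of order $2p+3$.

The models of Ref. [5] with the non-standard bracket have a polynomial $F$ and $G=(2-\nu')F+\nu F'$. Those solved there, at a frequency $\omega$, reduce to Eq. (4) after rescaling $\psi$ and passing to the rotating frame, with

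$$g=1-\epsilon+\epsilon(1+x)^p,\qquad \gamma=\nu-\omega,\qquad \omega=-\frac{p\,\gamma\,(1-\epsilon)}{p+1}. \tag{5}$$

For every $p$, the value $\epsilon=0$ gives the AL lattice.

## III. Exact analytical solutions

A real stationary profile, $\psi_n=e^{-i\omega t}\phi_n$, satisfies

$$\phi_{n+1}+\phi_{n-1}=R(\phi_n),\qquad R(u)=u\,\frac{G(u^2)-\omega}{F(u^2)}. \tag{6}$$

A localized stationary solution has $J_n=0$, so it is always real up to a constant phase.

For Eq. (4) at zero frequency, Eq. (6) is the McMillan map, whatever $g$ is. It has the known solutions [4,5] $\phi_n=\phi(n+c)$, with $c$ arbitrary:

| Type | $\phi(z)$ | $\gamma$ | $\beta$ | $\sigma$ |
|---|---|---|---|---|
| I | $\mathrm{sc}\,\beta\;\mathrm{dn}\,\beta z$ | $2\,\mathrm{dn}\,\beta/\mathrm{cn}^2\beta$ | $2K/N$ | $\mathrm{sc}$ |
| II | $\sqrt m\,\mathrm{sd}\,\beta\;\mathrm{cn}\,\beta z$ | $2\,\mathrm{cn}\,\beta/\mathrm{dn}^2\beta$ | $4K/N$ | $\mathrm{sd}$ |
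| III | $\sinh\beta\;\mathrm{sech}\,\beta z$ | $2\cosh\beta$ | $>0$ | $\sinh$ |

Here $0<m<1$ is the elliptic parameter, $K$ and $K'$ are the complete integrals, and $N\ge3$ is the period. The function $\sigma$ is used in Sec. IV. The following converse shows that Eq. (4) is forced.

**Result 1.** *Let $|G(0)-\omega|>2$. Equation (6) has uncountably many real solutions tending to zero as $n\to\pm\infty$ if and only if*

$$\frac{G(x)-\omega}{F(x)}=\frac{\gamma}{1+\mu x} \tag{7}$$

*with $\mu>0$. If $F$ and $G$ are rational, and at some $\omega$ there are infinitely many real solutions of one period, then Eq. (7) holds with $\mu\ge0$.*

Ushiki [14] excluded unbroken separatrices for entire maps. We adapt his idea of gluing the two invariant manifolds to maps with poles. The final degree count is familiar from Ref. [15]. Unlike Suris [16], we do not assume a first integral.

### A. Localized solutions

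Replacing $\phi_n$ by $(-1)^n\phi_n$ if necessary, we may take $R'(0)=\tau+1/\tau$ with $\tau>1$. Sufficiency follows from the type III solution, so we prove necessity.

The analytic unstable manifold theorem gives a germ $U(z)=z+O(z^2)$ with

$$U(\tau z)+U(z/\tau)=R(U(z)). \tag{8}$$

We continue $U$ outward by Eq. (8), discarding $z$ whenever some $U(z/\tau^j)$, $j\ge1$, is a pole of $R$. By induction over growing discs, the discarded set $E$ is closed and countable. Thus $U$ is analytic on the connected set $O=\mathbb C\setminus E$.

Put $\Phi(z)=(U(z/\tau),U(z))$ and $\Psi(\zeta)=(U(\zeta),U(\zeta/\tau))$. Both maps are injective on $O$, as one sees by running Eq. (8) back to a neighborhood of zero. Every localized solution has $(\phi_{-1},\phi_0)=\Phi(z)=\Psi(\zeta)$ for some $z,\zeta\in O$.

The analytic set $\{\Phi(z)=\Psi(\zeta)\}\subset O^2$ is therefore uncountable. Removing its isolated points leaves a nonempty curve, closed in $O^2$, on which both projections are injective. This curve is the graph of an injective analytic function $h$ on an open set $O_1\subset O$.

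We claim that $h$ is a Möbius map. Fix $z_*\in O_1$ and set $h_1=1/(h-h(z_*))$. As $z$ approaches a point of $O\cap\partial O_1$, the values $h(z)$ can accumulate only on $E\cup\{\infty\}$. Hence $h_1$ accumulates only on a countable compact set $\{e_j\}$. The function

$$\sum_j2^{-j}\ln|h_1(z)-e_j|,$$

extended by $-\infty$ outside $O_1$, is then subharmonic on $O\setminus\{z_*\}$ and is not identically $-\infty$.

The set where such a function equals $-\infty$ is polar, and closed polar sets are removable for bounded analytic functions [17]. So $\mathbb C\setminus O_1$ is removable. By injectivity, $h_1$ is bounded away from $z_*$. It is therefore rational with a single simple pole, which proves the claim.

Equation (8) gives $h(\tau z)=h(z)/\tau$, so $h=C/z$ and $U(z)=U(C/\tau z)$. Thus $U$ extends analytically to a neighborhood of infinity.

Next we show that $R$ is rational. Let $Z$ be the set where $U$ has no analytic extension, and $Z_1\subset Z$ the set where it has no meromorphic extension. Both are countable compact subsets of $\mathbb C\setminus\{0\}$, and $Z\neq\emptyset$ by Liouville's theorem. Hence $R$ has a pole, and being odd it has two, say $\pm b$. Suppose $R$ is transcendental. Then:

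- If $z\in Z$, one of $z,\tau z,z/\tau$ lies in $Z_1$. Otherwise $R\circ U$ would be meromorphic at a pole of $U$.
- By Picard's theorem, an isolated point of $Z_1$ is a limit of points $z'$ where $U\in\{b,-b,\infty\}$. For each of these, one of $z',\tau z',z'/\tau$ lies in $Z$.

It follows that the image of $Z$ in the torus $(\mathbb C\setminus\{0\})/\tau^{\mathbb Z}$ has no isolated point. This is impossible for a nonempty countable compact set.

So $R$ is rational. Then Eq. (8) makes $U$ meromorphic in the plane, hence rational, and gives $\deg R\,\deg U\le2\deg U$. An odd rational function of degree at most two without real poles is $\gamma u/(1+\mu u^2)$ with $\mu\ge0$. The linear case $\mu=0$ has no nonzero localized solution. This proves Eq. (7).

### B. Periodic solutions

For rational $R$, infinitely many solutions of period $N$ imply a complex algebraic curve of them. On this curve the $\phi_n$ are rational functions with degrees $d_n$ that are not all zero. Equation (6) gives $d_n\deg R\le d_{n-1}+d_{n+1}$. Summing over a period yields $\deg R\le2$, which completes the proof of Result 1.

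### C. Consequences

For the saturable lattice, the known family [4] is the only continuous family of stationary solitons outside the linear band. This was expected in Ref. [18] on the basis of exponential asymptotics.

For $G=(2-\nu')F+\nu F'$ with $\deg F=p+1\ge2$, letting $x\to\infty$ in Eq. (7) with $\mu>0$ forces $\nu'=2$. In the variable $y=1+\mu x$ the equation becomes $\nu\mu yF_y-\gamma F=\omega y$. Comparing coefficients gives $\gamma=(p+1)\nu\mu$ and $F=\epsilon y^{p+1}+(1-\epsilon)y$. The models (5) therefore exhaust that class.

Finally, only the AL lattice can have such soliton families at three frequencies. Three functions of the form (7) would obey a linear relation with nonzero coefficients, so their poles would coincide. Subtracting two of them then gives $F=1+\mu x$, and $G$ is constant. Two frequencies do occur, for $F=(1+\mu_1x)(1+\mu_2x)$ and $G=\nu F'$ with $\mu_1\neq\mu_2$ and $\nu\mu_{1,2}>1$.

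## IV. Properties of the new solutions

### A. PN barrier

Stationary solutions are critical points of $H-\omega P$. Along any of the above families, therefore,

$$\frac{dH}{dc}=\omega\,\frac{dP}{dc}. \tag{9}$$

The generalized barrier of Ref. [10], which is based on $H-\omega P$, thus vanishes automatically. However, $H$ and $P$ are conserved separately. If $P(c)$ is not constant, no trajectory can advance by a lattice site while staying sufficiently close to the family. Moreover, a change of rotating frame adds a multiple of $P$ to $H$.

We call a family *barrier-free* if both $H$ and $P$ are independent of $c$. This is the property claimed in Ref. [5], and by Eq. (9) it is equivalent to constancy of $P$.

Let $x(z)=\phi(z)^2$. Its period group $\Pi$ is generated by $2K/\beta$ and $2iK'/\beta$, or by $i\pi/\beta$ for type III. Modulo $\Pi$, it takes each nonzero value twice. It has a double pole at $z_0=iK'/\beta$, or at $z_0=i\pi/2\beta$ for type III. The quarter-period formulas give

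$$x(z_0+s)=-\frac{\sigma^2(\beta)}{\sigma^2(\beta s)}. \tag{10}$$

Write each root of $F$ as $x_j=x(z_0\pm s_j)$. Call two roots equivalent if $s_i+s_j$ or $s_i-s_j$ lies in the lattice $\Lambda=\mathbb Z+\Pi$.

**Result 2.** *Let $F=(1+x)g$ be a polynomial of degree at least two with simple roots. A family of type I, II or III is barrier-free if and only if*

$$\sum_{x_j\in\mathcal C}\frac1{F'(x_j)}=0\quad\text{for every equivalence class }\mathcal C. \tag{11}$$

*In particular, for every $p\ge1$ it is barrier-free in the lattice with*

$$F(x)=\prod_{j=1}^{p+1}(1+a_jx),\qquad a_j=\frac{\sigma^2(j\beta)}{\sigma^2(\beta)}, \tag{12}$$

*where $(p+1)\beta<K$ is assumed for types I and II.*

The proof uses pole cancellation, as in the theory of cyclic identities for elliptic functions [19]. By Eq. (3),

$$P'(c)=\sum_n\rho(n+c),\qquad \rho(z)=\frac{x'(z)}{F(x(z))}. \tag{13}$$

The sum runs over $N$ sites, or over $\mathbb Z$ for type III, where it converges exponentially. Thus $P'$ is elliptic with respect to $\Lambda$. Since $P$ is periodic on the real axis, it is constant exactly when $P'$ has no poles.

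The form $\rho\,dz$ is the pullback of $dx/F$, which is regular at $x=\infty$. Its poles are simple and lie at $z_0\pm s_j$. Each has residue $1/F'(x_j)$, and the two residues add if the points coincide. The residue of $P'$ at $z_0\pm s_j$ is therefore a positive integer times the sum in Eq. (11). This proves the criterion.

In Eq. (12) the $a_j$ are positive and distinct, and $s_j=j$. All roots then form one class. Their residues sum to zero because $1/F=O(x^{-2})$ at infinity, which completes the proof.

For type III the first coefficients are

$$a_1=1,\qquad a_2=\gamma^2,\qquad a_3=(\gamma^2-1)^2,\qquad a_4=(\gamma^3-2\gamma)^2 .$$

Here $1+a_jx=\cosh\beta(z+j)\cosh\beta(z-j)/\cosh^2\beta z$. After a partial fraction expansion of $1/F$ the sums telescope, and for Eq. (4)

$$P=2\beta\sum_{j=1}^{p+1}\frac{j^2}{F'(-1/a_j)},\qquad H=4(\beta\cosh\beta-\sinh\beta). \tag{14}$$

We now apply the criterion to the earlier models.

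**Result 3.** *Let $p\ge1$ and $\epsilon>0$. The type III family of the lattice (5) is barrier-free if and only if $p=1$ and $\epsilon=\sinh^2l\beta/\sinh^2\beta$ for a positive integer $l$.*

Suppose first that $\epsilon\ne1$. The residue of $1/F$ is $1/(1-\epsilon)$ at $x=-1$ and $-1/[p(1-\epsilon)]$ at each of the other $p$ roots. So Eq. (11) holds exactly when all roots are equivalent to $x=-1$, for which $s=1$.

By Eq. (10), each of the other roots must then satisfy $1+x_j=1-\sinh^2\beta/\sinh^2l\beta>0$ for some integer $l\ge2$. But $y^p=1-1/\epsilon$ has at most one positive root. Hence $p=1$ and $x_j=-1/\epsilon$, as stated.

If $\epsilon=1$, then $pP=\sum_n[1-(1+x(n+c))^{-p}]$. Equation (10) gives

$$\frac1{1+x(z_0+1+t)}=\frac{b_0}{t}\,(1+b_1t+\cdots),\qquad b_0\neq0,\quad b_1=\beta(2\coth\beta-\coth2\beta)>0 .$$

The expansion at the other pole, $z_0-1$, follows by $t\to-t$. In $P$ the odd negative powers of $t$ therefore cancel and the even ones double. For $p=1$ no pole remains. For $p\ge2$ one of the powers $t^{-p}$ and $t^{1-p}$ survives. This proves Result 3.

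By Eqs. (5) and (9), in every excluded case with $\epsilon\neq1$ the energy of Ref. [5] also depends on $c$. The argument given there takes $\sum_n\ln[1+a\,\mathrm{sech}^2\beta(n+c)]$ to be independent of $c$ for every $a$. The same pole count shows that this holds only for $a=\sinh^2l\beta$ with integer $l$.

### B. Stability

**Result 4.** *For each $p$ and all sufficiently small $\beta>0$, the set $\mathcal M=\{e^{i\delta}\phi(\cdot+c)\}$ of type III solitons of Eqs. (4) and (12) is orbitally stable in $\ell^2$. A solution that starts sufficiently close to $\mathcal M$ exists for all times, and its distance from $\mathcal M$ stays below a fixed multiple of the initial distance.*

We use the energy method [20], with the translation mode as an additional neutral direction. For a perturbation $a+ib$, the quadratic part of $H$ is $\langle L_+a,a\rangle+\langle L_-b,b\rangle$, where

$$(L_\pm a)_n=-a_{n+1}-a_{n-1}+\gamma V_n^\pm a_n,\qquad V^+=\frac{1-\phi^2}{(1+\phi^2)^2},\quad V^-=\frac1{1+\phi^2}.$$

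Both operators have the positive essential spectrum $[\gamma-2,\gamma+2]$. The null vector $\phi$ of $L_-$ is positive, and the null vector $y_n=\phi'(n+c)$ of $L_+$ changes sign once. By Sturm oscillation theory [21], $L_-\ge0$, the operator $L_+$ has exactly one negative eigenvalue, and both kernels are one-dimensional.

Let $\chi=\phi/F(\phi^2)$. Result 2 gives $\langle\chi,y\rangle=P'(c)/2=0$, so $L_+w=\chi$ has a solution in $\ell^2$. We show that $\Sigma(c)=\langle w,\chi\rangle$ is negative.

The Wronskian $w_ny_{n+1}-w_{n+1}y_n$ has increments $y_n\chi_n$. It therefore equals $W(n+c)$, where

$$W(z)=\tfrac12\sum_{l\ge0}\rho(z-l)=-\tfrac12\sum_{l\ge1}\rho(z+l).$$

For noninteger $c$, summation by parts gives

$$\Sigma(c)=\sum_n\frac{W(n+c)^2}{\phi'(n+c)\,\phi'(n+c+1)}. \tag{15}$$

At integer $c$ the two apparent poles cancel, because $W(0)=W(-1)$ and $\phi'$ is odd. The formula extends to these points by continuity.

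As $\beta\to0$ we have $a_j\to j^2$, so $F(x(z))=1+O(\beta^2)$ in the strip $|\mathrm{Im}\,\beta z|\le\pi/4$. Hence $\Sigma$ is analytic and periodic in this strip. There, with $\xi=\beta z$,

$$W=\tfrac12\beta^2\,\mathrm{sech}^2\xi+O(\beta^3e^{-2|\mathrm{Re}\,\xi|}).$$

On the two edges of the strip Eq. (15) is a Riemann sum, and uniformly

$$\beta\Sigma\to\int_{\mathbb R\pm i\pi/4}\frac{d\xi}{4\sinh^2\xi}=-\frac12 .$$

By the maximum principle the same limit holds uniformly for real $c$. Thus $\Sigma<0$ for small $\beta$.

Now write $a=\langle\chi,a\rangle w/\Sigma+a'$, so that $a'\perp\chi$. Then

$$\langle L_+a,a\rangle=\frac{\langle\chi,a\rangle^2}{\Sigma}+\langle L_+a',a'\rangle .$$

Since $L_+$ has only one negative direction, the last term is nonnegative, and it vanishes only for $a'\propto y$.

The conserved functional $H-H_0+C(P-P_0)^2$, with $H_0$ and $P_0$ from Eq. (14), vanishes together with its gradient on all of $\mathcal M$. For $4C>\max_c|\Sigma|^{-1}$ its Hessian is nonnegative, and its kernel is exactly the tangent space of $\mathcal M$. Zero is an isolated eigenvalue, and the gap is uniform by continuity and periodicity in $c$. Near $\mathcal M$ the functional is therefore comparable to the squared distance from $\mathcal M$, which proves Result 4.

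## V. Moving solitons

### A. Closed form at quintic order

The $p=1$ equation of Ref. [5] is

$$i\dot\psi_n+(1+|\psi_n|^2+\alpha|\psi_n|^4)(\psi_{n+1}+\psi_{n-1})-\nu(1+2\alpha|\psi_n|^2)\psi_n=0. \tag{16}$$

The stationary solutions found there require $F$ to have real roots, that is, $\alpha\le1/4$. Beyond this value they give way to chirped moving solitons.

**Result 5.** *For all $\alpha>1/4$ and $\nu>1/(4\alpha^{3/2})$, Eq. (16) has the exact solutions*

$$\psi_n=\frac{A\,e^{i(kn-\omega t)}}{\cosh[\beta(n-vt+c)+i\theta]}, \tag{17}$$

*where*

$$\cos k=\frac1{2\sqrt\alpha},\qquad \cosh\beta-\frac{\sin^2k}{\cosh\beta}=\nu\sqrt\alpha,\qquad re^{2i\theta}=\cosh(\beta+ik),\quad r>0,$$

$$A^2=\frac{\sinh^2\beta\cosh\beta}{r\sqrt\alpha},\qquad v=\frac{2\sin k\sinh\beta}{\beta}\neq0,\qquad \omega=\nu-2\cos k\cosh\beta .$$

The left side of the equation for $\beta$ increases from $1/(4\alpha)$ to infinity, so there is exactly one root $\beta>0$. The two signs of $k$ give the two directions of motion.

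To verify the solution, put $\xi=\beta(n-vt+c)$, $C=\cosh(\xi+i\theta)$, $C_\pm=\cosh(\xi\pm\beta+i\theta)$ and $x=A^2/|C|^2$. The addition formulas give

$$e^{ik}C_-+e^{-ik}C_+=2rC^*,\qquad r\sinh(\beta+2i\theta)=e^{ik}\sinh\beta\cosh\beta,$$

$$\frac{C_+C_-^*}{|C|^2}=1+\frac{\sinh\beta\sinh(\beta+2i\theta)}{|C|^2}=1+\sqrt\alpha\,e^{ik}x .$$

Taking the squared modulus shows that $F(x)=|C_+C_-|^2/|C|^4$. Using $C_+C_-=C^2+\sinh^2\beta$, we obtain

$$F\,\frac{\psi_{n+1}+\psi_{n-1}}{\psi_n}=\frac{2rC_+^*C_-^*}{|C|^2}=2\cos k\cosh\beta-i\beta v\tanh(\xi+i\theta)+\frac{2r^2\sqrt\alpha}{\cosh\beta}\,x .$$

Since $r^2=\cosh^2\beta-\sin^2k$, the last term equals $2\nu\alpha x$. Adding $i\dot\psi_n/\psi_n=\omega+i\beta v\tanh(\xi+i\theta)$ gives Eq. (16).

### B. Arbitrary order

In this subsection $\phi=\sinh\beta\,\mathrm{sech}\,\beta z$, with $\beta$ no longer tied to $\gamma$. We set $\Omega=2\cos k\cosh\beta$ and $v=2\sin k\sinh\beta/\beta$.

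**Result 6.** *In Eq. (4) let $\gamma$ be real and $g=1+\epsilon g_1$, where $g_1$ is any real polynomial of degree $p\ge1$ with $g_1(0)=0$. There is a $\beta_*$ with the following property. Given a compact interval $I\subset(\beta_*,\infty)$, for all sufficiently small $|\epsilon|$ and every $\beta\in I$ there is a $k\in(\pi/4,3\pi/4)$ for which Eq. (4) has an exact solution*

$$\psi_n=e^{i[kn+(\Omega-\gamma)t]}\,u(n-vt),\qquad |u(z)-\phi(z)|\le C|\epsilon|\,e^{-|z|}. \tag{18}$$

The choice $g_1=(1+x)^p-1$ covers the lattices (5) of every order. The reduction in weighted spaces follows Ref. [12], but here the required spectral properties are proved.

Write $u_\pm=u(z\pm1)$. The profile equation is $\mathcal A(u)+\epsilon\mathcal B(u)=0$, where

$$\mathcal A(u)=-ivu'-\Omega u+(1+|u|^2)(e^{ik}u_++e^{-ik}u_-),$$

$$\mathcal B(u)=g_1(|u|^2)\big[(1+|u|^2)(e^{ik}u_++e^{-ik}u_-)-\gamma u\big].$$

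The AL soliton satisfies $\mathcal A(\phi)=0$.

Let $X_0$ be the real Hilbert space of functions with $u(-z)=u(z)^*$ and $e^{|z|}u\in L^2$. Let $X_1$ be the corresponding Sobolev space, in which also $e^{|z|}u'\in L^2$. Both $\mathcal A$ and $\mathcal B$ are smooth maps from $X_1$ to $X_0$. We take $\beta$ so large that $v>2\cosh1$ for all $k\in[\pi/4,3\pi/4]$. Then $\beta>1$ and $\phi\in X_1$.

*The index.* The operator $\mathcal L_0=\mathcal A'(0)$ has the symbol $d(\zeta)=v\zeta-\Omega+2\cos(k+\zeta)$. In the strip $|\mathrm{Im}\,\zeta|\le1$ we have $\mathrm{Re}\,d'\ge v-2\cosh1>0$. So $d$ has a single zero $q$ there, which is real, and $|d(\zeta)|\ge(v-2\cosh1)|\zeta-q|$.

By the Paley-Wiener theorem, $\mathcal L_0$ is injective, and its range is given by the one real condition $\int e^{-iqz}h\,dz=0$. The operator $\mathcal L=\mathcal A'(\phi)$ differs from $\mathcal L_0$ by terms with decaying coefficients and no derivatives. These are compact, so $\mathcal L$ is Fredholm of index $-1$.

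*An intertwining identity.* We use a transformation of Toda type; see Ref. [22] for Bäcklund transformations of the AL hierarchy. For a nonvanishing sequence define

$$\kappa_n=(1+|\psi_n|^2)\frac{\psi_{n+1}\psi_{n-1}}{\psi_n^2},\qquad Q_n=(\kappa_n-1)\psi_n .$$

Under the AL flow $i\dot\psi_n=-(1+|\psi_n|^2)(\psi_{n+1}+\psi_{n-1})$, the quantity $b_n=i\dot\psi_n/\psi_n$ satisfies

$$b_n=-\kappa_n\Big(\frac{\psi_n}{\psi_{n+1}}+\frac{\psi_n}{\psi_{n-1}}\Big),\qquad b_{n\pm1}=-\frac{Q_{n\pm1}+\psi_{n\pm1}}{\psi_n}-\frac{\psi_n}{\psi_{n\pm1}}-\psi_n\psi_{n\pm1}^* .$$

Also $i\partial_t\ln(1+|\psi_n|^2)=\sum_\pm(\psi_n\psi^*_{n\pm1}-\psi_n^*\psi_{n\pm1})$. Combining these gives $i\dot\kappa_n/\kappa_n=-(Q_{n+1}+Q_{n-1})/\psi_n+b_n(1/\kappa_n-1)$, and hence

$$i\dot Q_n+\kappa_n(Q_{n+1}+Q_{n-1})=0. \tag{19}$$

If $\psi$ satisfies the AL equation only up to a residual $\mathcal R$, the chain rule replaces the right side by $iQ'(\psi)[-i\mathcal R]$. On every AL soliton $\kappa=1$ and $Q=0$. Linearizing there gives

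$$\mathcal L_0Dw=iD(-i\mathcal Lw). \tag{20}$$

Here $D$ is the linearization of $Q$. With $Sf=f_++f_-$, it is the bounded real-linear operator

$$D(a+ib)=\phi\Big(S-\frac2{1+\phi^2}\Big)\frac a\phi+i\phi\,(S-2)\frac b\phi . \tag{21}$$

*Injectivity of $\mathcal L$.* If $\mathcal Lw=0$, then $Dw=0$ by Eq. (20). On each coset $z+\mathbb Z$ this is a pair of real second-order recurrences. Since $Q$ vanishes on all solitons, four independent solutions are

$$w_1=\phi',\qquad w_2=i\phi,\qquad w_3=\partial_\beta\phi,\qquad w_4=iz\phi .$$

Hence $w=\sum c_j(z)w_j$, where the $c_j$ are real, 1-periodic and locally in $H^1$.

Put $\delta=c_3\partial_\beta+c_4\partial_k$. Differentiating the soliton family with respect to its parameters gives

$$i\mathcal Lw=v\sum_jc_j'w_j-(\delta v)\,w_1+(\delta\Omega+vc_4)\,w_2 .$$

Independence on each coset shows that $c_3$ and $c_4$ are constant. Then $c_1'$ and $c_2'$ are constant, and they vanish by periodicity. Thus $\delta v=0$ and $\delta\Omega=-vc_4$.

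Applying $\delta$ to the identity $2\cos(k+i\beta)=\Omega-i\beta v$ now yields

$$[v-2\sin(k+i\beta)]\,(c_4+ic_3)=0 .$$

The first factor has real part $2\sin k\,(\sinh\beta/\beta-\cosh\beta)\ne0$, so $c_3=c_4=0$. The symmetry $w(-z)=w(z)^*$ then forces $c_1=c_2=0$.

*Reduction to one equation.* The range of $\mathcal L$ therefore has codimension one. By Eq. (20) it is annihilated by the real functional

$$\ell(h)=\int e^{-iqz}\,iD(-ih)\,dz .$$

On real even $h$ this equals $\int(h/\phi)\,(S-2)(\phi\cos qz)\,dz$. It is not identically zero, because $S-2$ is injective on $L^2$. So the range of $\mathcal L$ is exactly $\ker\ell$.

Choose $h_0\in X_0$, continuous in $(\beta,k)$, with $\ell(h_0)=1$. The implicit function theorem solves

$$\mathcal A(\phi+w)+\epsilon\mathcal B(\phi+w)=\eta\,h_0$$

for $(w,\eta)\in X_1\times\mathbb R$, continuously and uniformly on $I\times[\pi/4,3\pi/4]$, with $w=O(\epsilon)$. Applying $\ell$ gives $\eta=\epsilon M+O(\epsilon^2)$, where $M=\ell(\mathcal B(\phi))$. With $\tilde g=g_1(\phi^2)$ and $T=\tanh\beta z$,

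$$M=\int e^{-iqz}\phi\,\Big\{(\Omega-\gamma)(S-2)\tilde g-i\beta v\Big(S-\frac2{1+\phi^2}\Big)(T\tilde g)\Big\}\,dz . \tag{22}$$

*The sign of $M$.* Fix $k$, set $\xi=\beta z$ and let $\beta\to\infty$. From $d(q)=0$ we get $q/\beta\to\cot k$. If $g_*$ is the leading coefficient of $g_1$, then $\tilde g/\sinh^{2p}\beta\to g_*\,\mathrm{sech}^{2p}\xi$ boundedly.

With the same normalization, the shifted terms and the term containing $1/(1+\phi^2)$ stay bounded and tend to zero at each $\xi$. Dominated convergence gives

$$\frac{\beta M}{\sinh^{2p+2}\beta}\to-4g_*\cos k\int e^{-i\xi\cot k}\,\mathrm{sech}^{2p+1}\xi\,d\xi . \tag{23}$$

The integral is positive, because it is proportional to a convolution power of the positive Fourier transform of $\mathrm{sech}$.

For all $\beta$ above some $\beta_*$, therefore, $M$ has opposite signs at $k=\pi/4$ and $k=3\pi/4$. For small $\epsilon\neq0$ the same is true of $\eta$, uniformly for $\beta\in I$. Hence $\eta$ vanishes at an intermediate $k$, and there $u=\phi+w$ solves the profile equation exactly. The bound in Eq. (18) follows from the Sobolev embedding. This proves Result 6.

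## VI. Conclusions

Among the lattices (1), a continuous family of stationary solitons outside the linear band occurs only for Eq. (4), up to scaling and a change of rotating frame. Such a family need not be barrier-free. The high order models of Ref. [5] fail this test for all $p\ge2$. The lattices (12) pass it at every order and for each of the three types of wave, and their broad solitons are nonlinearly stable. Exact moving solitons exist in closed form on an open set of quintic lattices, and at every order near the AL limit.

Each lattice (12) is tuned to one wave, and its stability was proved only for small $\beta$. For $p\ge2$ the moving solitons were obtained only for small $\epsilon$ and are not in closed form. Their continuation to finite $\epsilon$, and the stability of all the moving solitons, remain open.
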